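\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
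\newtheorem{prob}[prop]{Problem}

\begin{document}

\title{Ergodicity on redundant representations in four moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gelander and Minsky that $\Aut(F_n)$ acts ergodically and minimally on the redundant representations of $F_n$ in a simple algebraic group over a local field. Ergodicity comes from a chain of four moves, and minimality is a corollary. What we need about dense subgroups is proved directly, without Pink's theory of compact subgroups.
\end{abstract}

\maketitle

\section{A short introduction}

Let $G$ be a second countable locally compact group. A basis of the free group $F_n$ identifies $\Hom(F_n,G)$ with $G^n$. The group $\Aut(F_n)$ acts on this space by precomposition, preserving the topology and the class of the Haar measure. In particular it can permute the entries of a tuple, or multiply one entry by a word in the others.

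For a compact connected Lie group and $n\ge3$ the action is ergodic. Goldman \cite{Go} conjectured this and settled the case of $\mathrm{SU}(2)$, and Gelander \cite{Ge08} proved it in general. For other groups one must at least discard the representations whose image is not dense. By Glasner \cite{Gl} this suffices for $\mathrm{PSL}_2$ over a nonarchimedean local field of characteristic $\ne2$. By Minsky \cite{Mi} it does not suffice over $\BR$ or $\BC$. Lubotzky \cite{Lu} conjectured that ergodicity holds on the following smaller set.

\begin{defn}
The set $\RR_n(G)$ of \emph{redundant} representations consists of the homomorphisms $F_n\to G$ that map some proper free factor onto a dense subgroup.
\end{defn}

Gelander and Minsky \cite{GM} proved the conjecture. A short account for compact Lie groups is given in \cite[\S2]{Ge24}, but we know of no other proof of the general case. The proof in \cite{GM} starts from density criteria, one of which rests on Pink's theory \cite{Pi}. It continues with a series of lemmas on completing several finite sets to generating sets simultaneously, proves minimality by an inductive linking construction, and finally deduces ergodicity.

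We go in the opposite order. When null sets can be ignored, it is enough to understand random \emph{pairs}. Suppose that the first $n-1$ entries of $g$ generate a dense subgroup, that the same holds for $g'$, and that $\langle g_1,y\rangle$ and $\langle g_2',y\rangle$ are both dense. Then each of the four moves
\begin{equation}\label{eq:chain}
\begin{aligned}
g&\ \to\ (g_1,g_2,\dots,g_{n-1},y)\ \to\ (g_1,g_2',\dots,g_{n-1}',y)\\
 &\ \to\ (g_1',g_2',\dots,g_{n-1}',y)\ \to\ g'
\end{aligned}
\end{equation}
leaves in place entries that generate a dense subgroup. An invariant function is almost surely unchanged by such a move, so it takes the same value at $g$ and $g'$.

The chain \eqref{eq:chain} is a measurable version of Evans' argument for finite groups of spread two \cite[Lemma 2.8]{Ev}. The use of Fubini's theorem together with the ergodicity of dense subgroups comes from \cite{Ge08,Gl}, and a notion of random spread is suggested at the end of \cite{GM}. It remains to produce $y$. Over $\BR$ a classical commutator argument does this. Over a nonarchimedean field we replace Pink's theory by two elementary lemmas, one on successive approximation and one on traces.

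\section{Statement of the main results}

\begin{thm}[Gelander--Minsky]\label{thm:erg}
Let $\BG$ be a connected almost $k$-simple algebraic group over a local field $k$, and put $G=\BG(k)$. If $k$ is nonarchimedean, assume that $\BG$ is simply connected. If $\operatorname{char}k>0$, assume also that the adjoint representation is irreducible. Then $\Aut(F_n)$ acts ergodically on $\RR_n(G)$ with respect to Haar measure.
\end{thm}

\begin{thm}[Gelander--Minsky]\label{thm:min}
Under the same assumptions, every $\Aut(F_n)$-orbit in $\RR_n(G)$ is dense in $\RR_n(G)$.
\end{thm}

The separate result of \cite{GM} on the failure of weak mixing is not discussed here.

We may assume that $\RR_n(G)\ne\emptyset$, so $n\ge3$. By restriction of scalars we may also assume that either $k=\BR$, or $k$ is nonarchimedean and $\BG$ is absolutely almost simple. Let $G^+$ be the identity component of $G$ in the first case, and $G$ itself in the second. We use Cartan's closed subgroup theorem and the following standard facts.

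\begin{enumerate}
\item[(F1)] A proper subvariety of $\BG^m$ meets $G^m$ in a null set \cite[Ch.~I, \S2.5]{Ma}. In particular, nonempty open subsets of $G$ are Zariski dense.
\item[(F2)] If $k=\BR$, then $G/G^+$ is a finite elementary abelian $2$-group \cite[\S14]{BT}.
\item[(F3)] If $k$ is nonarchimedean and $\BG$ is isotropic, then $G$ is its only noncompact open subgroup. This is a theorem of Tits \cite{Pr}, combined with the fact that $G$ is generated by its unipotent root groups \cite[Ch.~I, \S2.3]{Ma}.
\item[(F4)] If $k$ is nonarchimedean and $\BG$ is anisotropic, then $G=\SL_1(D)$ for a central division algebra $D$ over $k$ \cite{BrT}.
\end{enumerate}

The groups in (F4) are profinite. They are excluded until Section~\ref{sec:profinite}, where they are treated by a separate short argument. For $k=\BR$ the proofs also apply with $G$ replaced by its identity component.

\section{Remarks about dense subgroups}

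Let $\fg$ be the Lie algebra of $\BG$, and let $\cA\subset\End(\fg)$ be the $k$-span of $\Ad G$. Put
\[
D_m=\{g\in G^m:\overline{\langle g\rangle}=G\},\qquad
\Omega(x)=\{y\in G:\overline{\langle x,y\rangle}\supset G^+\}.
\]
These conditions are Borel, as are the other density conditions below, so Fubini's theorem applies to them. The aim of this section is the following.

\begin{prop}\label{prop:key}\leavevmode
\begin{enumerate}
\item[(a)] For almost every $(x,x')\in G^2$, the set $\Omega(x)\cap\Omega(x')$ has positive measure.
\item[(b)] The set $D_m$ is open for every $m$.
\end{enumerate}
\end{prop}

Only (a) is needed for ergodicity. To prove (b) it suffices, given $g\in D_m$, to find an open subgroup $K$ that lies in $\overline{\langle g'\rangle}$ for all $g'$ near $g$. Indeed, if moreover $g_i'\in g_iK$ for all $i$, then $\overline{\langle g'\rangle}$ contains every $g_i$.

\begin{lem}\label{lem:span}
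For almost every $(x,y)\in G^2$, the group $\Ad\langle y,xyx^{-1}\rangle$ spans $\cA$.
\end{lem}

\begin{proof}
The condition is Zariski open. By (F1) it is enough to find $x,y\in\BG(\bar k)$ with $\langle y,xyx^{-1}\rangle$ Zariski dense. Let $y$ be an element of a maximal torus $T$ with multiplicatively independent coordinates, so that $\langle y\rangle$ is Zariski dense in $T$. Only finitely many closed subgroups contain $T$, since each is generated by some root groups and a subgroup of $N(T)$ containing $T$ (see \cite[13.20]{Bo}). No proper one contains all conjugates of $y$, because the conjugates of $T$ have dense union. As $\BG$ is irreducible, some $xyx^{-1}$ lies in none of the proper ones.
\end{proof}

\subsection{The real case}
Embed $G$ in $\GL_N(\BR)$ and write $|a|=\|a-1\|$, using the operator norm. Then $|aba^{-1}b^{-1}|\le2|a||b|\,\|a^{-1}\|\|b^{-1}\|$. Hence there is a ball $V=\{a\in G:|a|<\epsilon\}$, containing no nontrivial central element, such that $|aba^{-1}b^{-1}|\le|b|/2$ for $a,b\in V$. The next lemma is the classical argument of Zassenhaus and Kuranishi (cf.\ \cite{Ku}).

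\begin{lem}\label{lem:real}
If $S\subset V$ and $\Ad\langle S\rangle$ spans $\cA$, then $\overline{\langle S\rangle}\supset G^+$.
\end{lem}

\begin{proof}
Suppose that $\langle S\rangle$ is discrete, and take $h\ne1$ in it with $|h|$ least. Then $h\in V$, and by minimality $h$ commutes with $S$. So $\Ad h$ commutes with $\cA$ and $h$ is central, contrary to the choice of $V$. Therefore the Lie algebra of $\overline{\langle S\rangle}$ is nonzero. Being $\cA$-invariant, it is an ideal, hence all of $\fg$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $k=\BR$]
By the two lemmas, for almost every $x$ the set $\Omega(x)$ contains almost all of the identity neighborhood $V\cap x^{-1}Vx$. This gives (a). If $g\in D_m$, then $\langle g\rangle\cap V$ is Zariski dense. So there are finitely many words $w_j$ such that the $w_j(g)$ lie in $V$ and the $\Ad w_j(g)$ span $\cA$. Both properties persist near $g$, and Lemma~\ref{lem:real} gives (b) with $K=G^+$.
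\end{proof}

\subsection{The nonarchimedean case}
Let $\cO$ be the valuation ring of $k$, let $\pi$ be a uniformizer, and let $q$ be the order of the residue field, a power of the prime $p$. Identify $\fg$ with $k^d$. The adjoint representation is absolutely irreducible,\footnote{Irreducibility over $k$ is enough. An endomorphism commuting with $\Ad G$ acts on all long root spaces by one scalar. This scalar is Galois invariant, so by Schur's lemma the endomorphism is that scalar.} so $\cA=M_d(k)$. For $g\in G^m$ let $R(g)$ be the \emph{ring} generated by $\Ad\langle g\rangle$, that is, its $\BZ$-span. The idea of studying a subgroup through this ring and its traces goes back to Weisfeiler \cite{We} and Pink \cite{Pi}.

\begin{lem}\label{lem:lift}
Suppose that $\langle g\rangle$ is not discrete and $R(g)$ is dense in $M_d(k)$. Then some open subgroup lies in $\overline{\langle g'\rangle}$ for all $g'$ near $g$.
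\end{lem}

\begin{proof}
Identify a neighborhood of $1\in G$ with a neighborhood of $0\in\fg$ by an analytic chart whose derivative is the identity. For large $r$ the ball $K_r=\pi^r\cO^d$ is a subgroup of $G$, and the cosets of $K_{r+2}$ in $K_r$ are the additive ones.

Choose finitely many elements of $R(g)\cap M_d(\cO)$ representing all classes modulo $\pi^2$. Write each as $a(g)=\sum_j\epsilon_j\Ad w_j(g)$, with words $w_j$ and signs $\epsilon_j$. Let $W$ be a compact neighborhood of $g$ on which each $a(\cdot)$ is constant modulo $\pi^2$. As $h\to1$ we have, uniformly in $g'\in W$,
\begin{equation}\label{eq:lin}
\prod_j w_j(g')\,h^{\epsilon_j}\,w_j(g')^{-1}=a(g')h+O(\|h\|^2).
\end{equation}
If $h\in K_r\setminus K_{r+1}$, then $M_d(\cO)h=K_r$. So there is $r_0$ such that, for $r\ge r_0$ and any such $h$, the products \eqref{eq:lin} represent all cosets of $K_{r+2}$ in $K_r$.

Put $H=\overline{\langle g'\rangle}$, and suppose that $H$ meets $K_r\setminus K_{r+1}$ for some $r\ge r_0$. Then $K_r\subset HK_{r+2}$, and in particular $H$ meets $K_{r+1}\setminus K_{r+2}$. By induction $K_r\subset HK_s$ for all $s\ge r$, so $K_r\subset H$. Finally, by nondiscreteness there are a word $w$ and $r\ge r_0$ with $w(g)\in K_r\setminus K_{r+1}$, and this persists near $g$.
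\end{proof}

The next lemma uses Razmyslov's observation that alternating polynomials absorb traces (see \cite[\S1.4]{Ro}).

\begin{lem}\label{lem:trace}
Let $R$ be a subring of $M_d(k)$ that spans it over $k$. Let $\Lambda\subset k$ be the ring generated by the products $\tr A\,\tr B$ with $A,B\in R$. If $\Lambda$ is dense in $k$, then $R$ is dense in $M_d(k)$.
\end{lem}

\begin{proof}
Put $N=d^2$ and regard $M_d(k)$ as $k^N$. Given matrices $B_0,\dots,B_N$, the left side below is multilinear and alternating in $Z_1,\dots,Z_N\in M_d(k)$. Hence
\[
\sum_{\sigma\in S_N}\sgn(\sigma)\,B_0Z_{\sigma(1)}B_1\cdots Z_{\sigma(N)}B_N=\det(Z_1,\dots,Z_N)\,C
\]
for a matrix $C$ that depends multilinearly on the $B_j$. If $(a_j,b_j)$ lists all pairs of indices, the choice $B_0=e_{1a_1}$, $B_j=e_{b_ja_{j+1}}$, $B_N=e_{b_N1}$ gives $C=\pm e_{11}$. Since $R$ spans, we can therefore choose the $B_j$ in $R$ with $C\ne0$.

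Let $\Delta\ne0$ be the additive group generated by the determinants $\det(Z_1,\dots,Z_N)$ with all $Z_j\in R$. Then $\Delta C\subset R$. The operator $Z\mapsto AZB$ has trace $\tr A\,\tr B$, so
\[
\tr A\,\tr B\,\det(Z_1,\dots,Z_N)=\sum_j\det(Z_1,\dots,AZ_jB,\dots,Z_N).
\]
Thus $\Lambda\Delta\subset\Delta$, and $\Delta$ is dense in $k$. It follows that $\overline R$ contains $kC$, and hence the $k$-span of $RCR$. This span is a nonzero ideal of $M_d(k)$.
\end{proof}

Let $\cE$ be the set of $y\in G$ for which the characteristic polynomial of $\Ad y$ has coefficients in $\cO$, and let $\cN=G\setminus\cE$. Both sets are open, $1\in\cE$, and $\cN\ne\emptyset$ because $\BG$ is isotropic. If $y\in\cE$, then $\langle y\rangle$ is relatively compact, since $\Ad$ is proper and has determinant $1$. If $x\in\cN$, then $\Ad\langle x\rangle$ is unbounded.

For $\mathrm{PSL}_2$, the density of the group in the next lemma was obtained by Glasner \cite{Gl} from Pink's theorem. The argument with generic traces follows Barnea and Larsen \cite{BL}.

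\begin{lem}\label{lem:pair}
For almost every $(x,y)\in\cN\times\cE$, the ring $R(x,y)$ is dense in $M_d(k)$ and the group $\langle x,y\rangle$ is dense in $G$.
\end{lem}

\begin{proof}
Put $\tau=\tr\circ\Ad$, and fix $X\in\fg$ with $\ad X\ne0$. The derivative of $\tau$ along $X$ is the regular function $z\mapsto\tr(\Ad z\circ\ad X)$. It is nonzero because $\Ad G$ spans $M_d(k)$. So $\tau$ is a submersion off a null set, and preimages of null sets under $\tau$ are null.

In particular, for almost every $y\in\cE$ the element $t=\tau(y)^2\in\cO$ is transcendental over the prime field. Fix such a $y$. The closure of the ring generated by $t$ contains a ring $\cO_0$, equal to $\BZ_p$ or to $\BF_p[[t^q-t]]$, whose fraction field $k_0$ satisfies $[k:k_0]<\infty$. The extension $k/k_0$ is generated by $\pi$ and a root of unity of order $q-1$, which is separable. So it is simple and has finitely many intermediate fields, and the proper ones are null in $k$. Hence $k_0(\tau(x)\tau(y))=k$ for almost every $x\in\cN$. By Lemma~\ref{lem:span} we may also assume that $R=R(x,y)$ spans $M_d(k)$.

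Let $\Lambda$ be as in Lemma~\ref{lem:trace}. The ring $\overline\Lambda$ contains $\cO_0$ and a basis of $k$ over $k_0$, so it is open. Since $R$ is unbounded and contains a basis of $M_d(k)$, nondegeneracy of the trace form shows that $\tr R$ is unbounded. So is $\Lambda\supset\tau(y)\tr R$. An open unbounded subring of $k$ is all of $k$, so $R$ is dense by Lemma~\ref{lem:trace}.

Finally, $y$ has infinite order because $\tau(y)$ is transcendental. Thus $\langle x,y\rangle$ is not discrete. Its closure is open by Lemma~\ref{lem:lift}, and equals $G$ by (F3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for nonarchimedean $k$]
Up to null sets, $\Omega(x)\supset\cE$ for almost every $x\in\cN$, and $\Omega(x')\supset\cN$ for almost every $x'\in\cE$. This gives (a) for two elements of the same type. For the mixed case note, as in \cite{GM}, that $\Omega(x)=x\Omega(x)$. So $\Omega(x)\cap\Omega(x')$ contains almost all of $x\cE\cap\cN$, which is a neighborhood of $x$.

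If $g\in D_m$, then $\overline{R(g)}$ contains $\Ad G$, so it equals $M_d(k)$ by Lemma~\ref{lem:pair}. Now Lemma~\ref{lem:lift} gives (b).
\end{proof}

\begin{rem}
In characteristic zero, ergodicity needs neither Lemma~\ref{lem:lift} nor Lemma~\ref{lem:trace}. Apply Lemma~\ref{lem:span} to the restriction of scalars to $\BQ_p$. For almost every $(x,y)\in\cN\times\cE$, the Lie algebra of the $p$-adic Lie group $\overline{\langle x,y\rangle}$ is then a nonzero ideal of $\fg$, and (F3) applies.
\end{rem}

\section{Ergodicity}\label{sec:erg}

We prove Theorem~\ref{thm:erg}. Let $f$ be the indicator function of an almost invariant subset of $\RR_n(G)$. As $\Aut(F_n)$ is countable, we may assume that $f$ is Borel and strictly invariant.

Fix all but $l$ of the entries, and suppose that the fixed entries generate a group $\Gamma$ with open closure $H$. As a function of the other $l$ entries, $f$ is invariant under left translation by $\Gamma^l$. Translations act weak-$*$ continuously on $L^\infty$, so this function is $H^l$-invariant as an element of $L^\infty(G^l)$. Therefore:
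\begin{itemize}
\item[$(*)$] as a function of the $l$ free entries, $f$ is almost everywhere constant on each right coset of $H^l$.
\end{itemize}

Choose a coset $c$ of $(G^+)^{n-1}$ that meets $D_{n-1}$, and put $P=(c\cap D_{n-1})\times G$. When $G=G^+$, this is just $D_{n-1}\times G$. The translates of $P$ cover $\RR_n(G)$. Indeed, every redundant tuple can be moved into $D_{n-1}\times G$, and by (F2) and Gaussian elimination over $\BF_2$, the group $\Aut(F_{n-1})$ is transitive on the generating $(n-1)$-tuples of $G/G^+$.

By $(*)$ and Fubini's theorem, for almost every $(g,g',y)\in P\times P\times G$ with $y\in\Omega(g_1)\cap\Omega(g_2')$ we have
\begin{align*}
f(g)&=f(g_1,g_2,\dots,g_{n-1},y)&&\text{since }(g_1,\dots,g_{n-1})\in D_{n-1},\\
&=f(g_1,g_2',\dots,g_{n-1}',y)&&\text{since }y\in\Omega(g_1),\\
&=f(g_1',g_2',\dots,g_{n-1}',y)&&\text{since }y\in\Omega(g_2'),\\
&=f(g')&&\text{since }(g_1',\dots,g_{n-1}')\in D_{n-1}.
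\end{align*}
The two middle steps use that $g_i'\in G^+g_i$ for $i<n$. By Proposition~\ref{prop:key}(a), for almost every $(g,g')$ the admissible $y$ form a set of positive measure. Hence $f(g)=f(g')$ for almost every $(g,g')\in P\times P$. So $f$ is almost everywhere constant on $P$, and therefore on $\RR_n(G)$.\qed

\section{Minimality}\label{sec:min}

We prove Theorem~\ref{thm:min}. Let $Z\subset G^n$ be the closure of the orbit of a redundant tuple $g$, which we may take in $D_{n-1}\times G$. As $Z$ is closed and invariant, it contains $\{u\}\times G$ whenever it meets this set and $u\in D_{n-1}$.

By Proposition~\ref{prop:key}(b), the point $(g_1,\dots,g_{n-1})$ lies in an open box $U=U_1\times\dots\times U_{n-1}\subset D_{n-1}$. Starting from any point of $Z\cap(U\times G)$, we can put an arbitrary element of $U_i$ in the last place and then swap it with the $i$th entry. The result is again in $Z\cap(U\times G)$. Doing this for each $i$ shows that $Z\supset U\times G$.

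Thus the invariant set $Z\cap\RR_n(G)$ has positive measure, and $\RR_n(G)\setminus Z$ is null by Theorem~\ref{thm:erg}. This last set is open, by Proposition~\ref{prop:key}(b) again, so it is empty.\qed

\section{The profinite case}\label{sec:profinite}

It remains to treat $G=\SL_1(D)$. This group has a normal pro-$p$ subgroup with finite cyclic quotient, so its finite continuous quotients are solvable. We recall a theorem of Dunwoody \cite{Du} together with its proof.

\begin{lem}\label{lem:dun}
If a finite solvable group $Q$ is generated by $a_1,\dots,a_{n-1}$, then every generating $n$-tuple of $Q$ is in the $\Aut(F_n)$-orbit of $(a_1,\dots,a_{n-1},1)$.
\end{lem}

\begin{proof}
We may assume $Q\ne1$. Let $M$ be a minimal normal subgroup, which is abelian. By induction on $|Q|$ we can bring the tuple to the form $(u_1a_1,\dots,u_{n-1}a_{n-1},u)$ with $u_i,u\in M$. We can also arrange that $u\ne1$, since if $u=1$ the other entries generate $Q$. Whatever the $u_i$ are, the first $n-1$ entries act on $M$ as the $a_i$ do. So we can replace $u$ by any conjugate, and multiply any $u_i$ by that conjugate. The conjugates of $u$ generate $M$. Hence we can make all the $u_i$ trivial, and then $u$ as well.
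\end{proof}

Let $N_j$ be a decreasing sequence of open normal subgroups of $G$ with trivial intersection. Since $\RR_n(G)\ne\emptyset$, each $G/N_j$ is generated by $n-1$ elements. By the lemma, $\Aut(F_n)$ permutes transitively the cosets of $N_j^n$ that meet $\RR_n(G)$. This proves Theorem~\ref{thm:min}.

The action preserves Haar measure, so an invariant set $A\subset\RR_n(G)$ has the same relative measure in all these cosets. By the martingale convergence theorem, the relative measure of $A$ in $gN_j^n$ tends to $1_A(g)$ for almost every $g$. So $1_A$ is almost everywhere constant on $\RR_n(G)$, which proves Theorem~\ref{thm:erg}.\qed

\section{A related problem}

Section~\ref{sec:erg}, read with $G^+=G$, proves ergodicity for $n\ge3$ for every second countable locally compact group that satisfies Proposition~\ref{prop:key}(a). An answer to the following would therefore bear on the problem, raised in \cite{GM}, of extending Theorem~\ref{thm:erg} to products.

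\begin{prob}
Which finite products of simply connected isotropic simple groups over local fields satisfy Proposition~\ref{prop:key}(a)?
\end{prob}

\end{document}
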